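\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{slemma}{Lemma}
\renewcommand{\theslemma}{SM\arabic{slemma}}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\XX}{\mathbb{X}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\var}{\mathbb{V}\mathrm{ar}}
\newcommand{\cov}{\mathbb{C}\mathrm{ov}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\DP}{\mathrm{DP}}

\title{The Exact Order of the Posterior Kernel Correlation\\ in the Hierarchical Dirichlet Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
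\maketitle

\begin{abstract}
The kernel correlation measures the dependence between two groups in a Bayesian multilevel model. For the hierarchical Dirichlet process, its posterior value is known to be $\mathcal O((n_1n_2)^{-1/2})$ when the data are non-degenerate. We determine its order without any assumption on the data. An explicit expression, obtained by solving one scalar equation, bounds it from above and below up to a universal constant, for all sample sizes, kernels, hyperparameters and numbers of groups. We then find exact asymptotic constants. For independent samples from a common law $P$, the parametric rate is attained if and only if $P$ is discrete and $\sum_x 1/\log(1/P\{x\})<\infty$. It is attained by data generated from the model, but not by Poisson or continuous data. For degenerate data the correlation need not vanish.

\medskip\noindent\emph{Keywords}. Bayesian Nonparametrics, Condensation, Hierarchical Dirichlet Process, Kernel Correlation, Log-concavity.
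\end{abstract}

\section{Introduction}

Hierarchical priors make the distributions of different groups dependent, so that each group can learn from the others. The standard nonparametric example is the hierarchical Dirichlet process (hDP) of \citet{teh},
\begin{equation}\label{model}
X_{i,j}\mid\tilde P_i\overset{\mathrm{i.i.d.}}{\sim}\tilde P_i,\qquad
\tilde P_1,\dots,\tilde P_d\mid\tilde P_0\overset{\mathrm{i.i.d.}}{\sim}\DP(c,\tilde P_0),\qquad
\tilde P_0\sim\DP(c_0,P_0),
\end{equation}
where $c,c_0>0$ and $P_0$ is atomless. To quantify the dependence that is left after seeing the data, \citet{clm} introduced the correlation between the kernel mean embeddings of $\tilde P_1$ and $\tilde P_2$. Let $\rho_k$ be its posterior value for a kernel $k$, given $n_i$ observations in group $i$. Their Theorem~18 states that, for two groups of non-degenerate data,
\begin{equation}\label{known}
\rho_k=\mathcal O\bigl((n_1n_2)^{-1/2}\bigr).
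\end{equation}
This is the rate of a Gaussian parametric model, and their simulations with data drawn from \eqref{model} agree with it. As far as we know, it is the only rate available for $\rho_k$. It is one-sided, because the proof bounds the posterior variance of $\tilde P_0$ by a constant. The following example shows how much can be lost.

\begin{example}
If there are no ties, then $\tilde P_0$ is a posteriori a Dirichlet process with concentration $c_0+n_1+n_2$, and its variance vanishes. For two samples from the same atomless law, Corollary~\ref{cor:iid} gives $\rho_k\sim c^2/\{(n_1+n_2)\sqrt{n_1n_2}\}$.
\end{example}

With ties, the posterior of $\tilde P_0$ is a mixture over the latent tables of the restaurant franchise, and its variance depends on the whole pattern of ties. The aim of this work is to replace \eqref{known} by a two-sided estimate that holds for every data set. Table~\ref{tab} shows some of the rates that result.

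\begin{table}[b]
\centering
\caption{Order of $\rho_k$ for two groups of size $n$ and a Gaussian kernel. The first four rows satisfy the assumptions of \eqref{known}.}\label{tab}
\begin{tabular}{lll}
\toprule
Data & Order of $\rho_k$ & Result\\
\midrule
Generated from the model & $n^{-1}$ & Corollary~\ref{cor:iid}\\
Poisson & $n^{-1}(\log n)^{-e^{-c}+o(1)}$ & Example~\ref{ex:poisson}\\
From an atomless law & $n^{-2}$ & Corollary~\ref{cor:iid}\\
Non-degenerate, fastest possible decay & $n^{-3}$ & Example~\ref{ex:fast}\\
All equal & $1/\log n$ & Proposition~\ref{prop:deg}\\
Constant within groups, different across groups & $1$ & Proposition~\ref{prop:deg}\\
\bottomrule
\end{tabular}
\end{table}

Our starting points are the posterior representation of \citet{camerlenghi} and the variance decomposition of \citet{clm}. Once the tables are summed out, the weights of $\tilde P_0$ are independent variables conditioned on their sum, and all but one are log-concave. Related factorisations were used for computation, under a gamma prior on $c$, by \citet{das}, who also exploit log-concavity, and by \citet{cds}. Equations similar to \eqref{mode} and \eqref{w} below appear in \citet{mackay} as estimating equations for a model with a finite vocabulary. Comparing central sections of a log-concave law with its second moments is a classical idea in convex geometry \citep{hensley}. The transition in Section~\ref{sec:asym} is a form of the condensation known for particle systems with product measures \citep{grv}. Finally, \citet{nguyen} studies the contraction of $\tilde P_0$ as the number of groups grows, whereas two groups suffice for our results.

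\subsection*{Overview and Organization of the Main Results}

In Section~\ref{sec:prelim} we reduce the problem to the first two moments of a vector on a simplex. Section~\ref{sec:order} contains the main result, Theorem~\ref{thm:main}: a Laplace approximation gives $\rho_k$ up to a universal factor, even when the posterior is far from Gaussian. In Section~\ref{sec:asym} we obtain exact asymptotics, in Theorems~\ref{thm:diffuse} and~\ref{thm:limit}, and identify when the parametric rate is attained. Section~\ref{sec:deg} treats degenerate data. All proofs are in the Supplementary Material, which follows the references.

\section{Preliminaries on Kernels and on the Posterior}\label{sec:prelim}

In this section, we introduce the notation and write the posterior without tables.

Let $k$ be a bounded, measurable, symmetric and positive-definite kernel on a locally compact Polish space $\XX$, with reproducing kernel Hilbert space $\HH_k$. Put $\phi(x)=k(x,\cdot)$, $d_k(x,y)=\|\phi(x)-\phi(y)\|$ and $\mu_k(\xi)=\int\phi\diff\xi$. For random measures, the kernel covariance is
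\[
\cov_k(\tilde P_1,\tilde P_2)=\E\bigl\langle\mu_k(\tilde P_1)-\E\mu_k(\tilde P_1),\,\mu_k(\tilde P_2)-\E\mu_k(\tilde P_2)\bigr\rangle,
\]
and the kernel variance $\var_k$ and the kernel correlation derive from it in the usual way. The \emph{dispersion} of a finite positive measure $\xi$ is
\[
S(\xi)=\min_{f\in\HH_k}\int\|\phi(x)-f\|^2\diff\xi(x)=\frac1{2\xi(\XX)}\iint d_k^2(x,y)\diff\xi(x)\diff\xi(y).
\]
It is increasing in $\xi$, homogeneous of degree one, and at most $\|k\|_\infty\xi(\XX)$.

We observe $d\ge2$ groups of sizes $n_i\ge1$, with empirical measures $\hat P_i$. As in \citet{clm}, the data are \emph{non-degenerate} if $\liminf S(\hat P_i)>0$ for $i=1,2$. Let $x_1^*,\dots,x_K^*$ be the distinct observed values, and let $n_{i,h}$ be the number of times $x_h^*$ occurs in group $i$. With $(u)_n=u(u+1)\cdots(u+n-1)$, define
\[
F_0(u)=u^{c_0},\qquad F_h(u)=\prod_{i=1}^d(u)_{n_{i,h}}\quad(h=1,\dots,K).
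\]
Like \citet{clm}, we use the version of the posterior given by \citet{camerlenghi}, which is defined for every data set. The next lemma is a rearrangement of their formulas.

\begin{lemma}\label{lem:post}
A posteriori, $c\tilde P_0=U_0\tilde Q+\sum_{h=1}^KU_h\delta_{x_h^*}$, where $\tilde Q\sim\DP(c_0,P_0)$ is independent of $U$, and $U$ has density proportional to $\prod_{h=0}^KF_h(u_h)/u_h$ on $\{u_h>0,\ \sum_hu_h=c\}$. If $\bar\nu$ and $V$ are the posterior mean and kernel variance of $c\tilde P_0$, then
\begin{equation}\label{exact}
\rho_k=V\prod_{i=1}^2\left(\frac{c+n_i+1}{c+n_i}\cdot\frac1{V+S(\bar\nu+n_i\hat P_i)}\right)^{1/2}.
\end{equation}
Moreover, with $\phi_0=\mu_k(P_0)$ and $\phi_h=\phi(x_h^*)$,
\begin{equation}\label{V}
V=\E\Bigl\|\sum_{h=0}^K(U_h-\E U_h)\phi_h\Bigr\|^2+\frac{\E U_0^2}{c_0+1}\,S(P_0).
\end{equation}
\end{lemma}

We write $a\lesssim b$ if $a\le Cb$ for a constant $C$, $a\asymp b$ if also $b\lesssim a$, and $a\sim b$ if $a/b\to1$. For measures, these relations refer to densities and hold uniformly.

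\section{The Order of the Kernel Correlation}\label{sec:order}

In this section, we give matching upper and lower bounds for arbitrary data. Let $g_h=F_h'/F_h$, that is,
\[
g_0(u)=\frac{c_0}u,\qquad g_h(u)=\sum_{i=1}^d\sum_{j=0}^{n_{i,h}-1}\frac1{u+j}\quad(h\ge1).
\]
Each $g_h$ decreases from $+\infty$ to $0$, so there is exactly one $\lambda>0$ such that
\begin{equation}\label{mode}
\sum_{h=0}^Kg_h^{-1}(\lambda)=c.
\end{equation}
Set $u_h=g_h^{-1}(\lambda)$ and $v_h=1/|g_h'(u_h)|$. The vector $(u_h)$ is the posterior mode of $U$ in log-ratio coordinates, and the $v_h$ are the associated inverse curvatures. We collect them in the measures
\begin{equation}\label{measures}
\nu=u_0P_0+\sum_{h=1}^Ku_h\delta_{x_h^*},\qquad\omega=v_0P_0+\sum_{h=1}^Kv_h\delta_{x_h^*}.
\end{equation}

\begin{theorem}\label{thm:main}
There is a universal constant $C$ such that the following holds for all $d\ge2$, $c,c_0>0$, atomless $P_0$, kernels $k$ and data sets. The correlation $\rho_k$ is defined if and only if $S(\omega)>0$, and in that case
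\[
\frac{\hat\rho_k}C\le\rho_k\le C\hat\rho_k,\qquad
\hat\rho_k:=\frac{S(\omega)}{\sqrt{S(\omega)+S(\nu+n_1\hat P_1)}\,\sqrt{S(\omega)+S(\nu+n_2\hat P_2)}}.
\]
Moreover, $S(\omega)/C\le V\le CS(\omega)$ and $\nu/C\le\bar\nu\le C\nu$.
\end{theorem}

When the hyperparameters are fixed, the weights have a simpler form. For $h\ge1$, let $r_h$ be the number of groups that contain $x_h^*$, and let $L_h=\sum_i\log(n_{i,h}\vee1)$. Put $r_0=c_0$, $L_0=0$, $L^*=\max_hL_h$ and $M=\sum_{h=0}^Kr_h$. Define $\theta>L^*$ and the weights $w_h$ by
\begin{equation}\label{w}
w_h=\frac{r_h}{\theta-L_h},\qquad\sum_{h=0}^Kw_h=c.
\end{equation}
Since $M/\theta\le c\le M/(\theta-L^*)$, we have
\begin{equation}\label{theta}
\max(L^*,M/c)\le\theta\le L^*+M/c.
\end{equation}
Let $\nu^\circ$ and $\omega^\circ$ be as in \eqref{measures}, with $w_h$ and $w_h^2/r_h$ in place of $u_h$ and $v_h$.

\begin{corollary}\label{cor:simple}
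Theorem~\ref{thm:main} holds with $\nu^\circ,\omega^\circ$ in place of $\nu,\omega$, for a constant that depends only on $c,c_0,d$. In particular, for two groups of non-degenerate data and $n_1,n_2$ large enough,
\[
\rho_k\asymp\frac{S(\omega^\circ)}{\sqrt{n_1n_2}},\qquad
\frac1{(K+\log(n_1n_2))^2}\lesssim S(\omega^\circ)\lesssim\max_hw_h\le c,
\]
with constants that also depend on $\|k\|_\infty$ and $\liminf S(\hat P_i)$.
\end{corollary}

Thus $S(\omega^\circ)$ is precisely the factor missing from \eqref{known}. The parametric rate requires that some observed values keep a non-vanishing share of the mass of $\tilde P_0$. Both ends of the range in Corollary~\ref{cor:simple} occur, by Example~\ref{ex:fast} and Corollary~\ref{cor:iid}.

\section{Exact Asymptotics}\label{sec:asym}

In this section, we compute the leading constants. From now on $d=2$ and $c,c_0$ are fixed, and limits are taken along a sequence of data sets with $n_1,n_2\to\infty$.

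\subsection{The Diffuse Regime}

When no single value dominates, the approximation of Theorem~\ref{thm:main} is asymptotically exact.

\begin{theorem}\label{thm:diffuse}
If $\max_{h\ge1}w_h^2/\sum_{h\ge1}w_h^2\to0$, then $\rho_k\sim\hat\rho_k$, uniformly over the kernels for which $\rho_k$ is defined. The condition holds if $K/\log(n_1n_2)\to\infty$. In that case, for non-degenerate data,
\begin{equation}\label{many}
\rho_k\sim\frac{c^2S(P^*)}{M\sqrt{n_1n_2S(\hat P_1)S(\hat P_2)}},\qquad
P^*=\frac1M\Bigl(c_0P_0+\sum_{h=1}^Kr_h\delta_{x_h^*}\Bigr).
\end{equation}
\end{theorem}

\begin{example}\label{ex:fast}
Take a Gaussian kernel, $n_1=n_2=n$, and the sequence $1,2^{-1},1,2^{-2},1,2^{-3},\dots$ in both groups. These data are non-degenerate and $M\asymp K\asymp n$. We have $S(MP^*)\asymp1$, since $\sum_jd_k^2(2^{-j},0)<\infty$. Hence $\rho_k\asymp n^{-3}$ by \eqref{many}.
\end{example}

\subsection{Condensation and the Parametric Rate}

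We next let the most frequent values stabilise. Write $n_i(x)$ for the number of occurrences of $x$ in group $i$. Suppose that there are numbers $N\to\infty$ and a summable function $\pi:\XX\to[0,1)$, with $A=\{\pi>0\}\ne\emptyset$, such that
\begin{equation}\label{H}
\sup_x\left|\frac{(n_1(x)\vee1)(n_2(x)\vee1)}N-\pi(x)\right|\to0.
\end{equation}
Suppose also that, for $x\in A$, each of $n_1(x),n_2(x)$ either diverges or is always zero, and let $r(x)\in\{1,2\}$ count those that diverge.

These conditions hold a.s.\ for independent i.i.d.\ samples from laws $P_1,P_2$ that have a common atom and are not point masses, with $N=n_1n_2$ and $\pi(x)=P_1\{x\}P_2\{x\}$. If there are atoms but no common one, they hold for $n_1=n_2=N$, with $\pi(x)=P_1\{x\}+P_2\{x\}$. If there are no atoms, \eqref{many} applies. Define
\[
B_n=\sum_{h=1}^K\frac{r_h}{\log N-L_h},\qquad B=\sum_{x\in A}\frac{r(x)}{\log(1/\pi(x))}.
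\]
By Fatou's lemma, $\liminf B_n\ge B$. We assume that $B_n$ converges in $[0,\infty]$, which is always true along a subsequence. The \emph{escaping mass} is $\beta=\lim B_n-B$ if $B<\infty$, and $\beta=\infty$ otherwise.

If $B<\infty$, let $(Z_x)_{x\in A}$ be independent, with densities $q_x(z)\propto\pi(x)^zz^{-1}\Gamma(z)^{-r(x)}$ on $(0,c]$. For $0<t\le c$, set
\[
W(t)=\var_k\Bigl(\sum_{x\in A}Z_x\delta_x\Bigm|\sum_{x\in A}Z_x=t\Bigr).
\]
The conditioning means that we fix $x_0\in A$, put $Z_{x_0}=t-\sum_{x\ne x_0}Z_x$, and reweight the law of the other coordinates by $q_{x_0}(Z_{x_0})$.

\begin{theorem}\label{thm:limit}
Under these conditions, for non-degenerate data,
\[
\sqrt{n_1n_2S(\hat P_1)S(\hat P_2)}\;\rho_k\longrightarrow
\begin{cases}W(c-\beta)&\text{if }\beta<c,\\0&\text{if }\beta\ge c.\end{cases}
\]
The limit is positive if and only if $\beta<c$ and $\phi$ is not constant on $A$.
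\end{theorem}

\begin{example}
Let $n_1=n_2=n$. Suppose that $J\sim\alpha\log n$ observations occur only once, and that the others are split evenly, in each group, between two points at positive $d_k$-distance. Then $\beta=\alpha/2$, so the parametric rate is attained if and only if $\alpha<2c$. Logarithmically many outliers are therefore enough to change the rate.
\end{example}

For i.i.d.\ data, the criterion becomes a condition on the decay of the atoms.

\begin{definition}
A probability $P$ that is not a point mass is \emph{thin} if it is discrete and $\sum_x1/\log(1/P\{x\})<\infty$, the sum running over its atoms.
\end{definition}

\begin{corollary}\label{cor:iid}
Let the groups be independent i.i.d.\ samples from $P_1,P_2$, with $S(P_1),S(P_2)>0$. The following hold almost surely.
\begin{itemize}
\item[(i)] If $P_1,P_2$ are thin and have a common atom, then $\sqrt{n_1n_2}\,\rho_k\to W(c)/\sqrt{S(P_1)S(P_2)}$.
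\item[(ii)] If $P_1=P_2$ is not thin, then $\rho_k\sim\hat\rho_k$ and $\sqrt{n_1n_2}\,\rho_k\to0$. If it is atomless, then $\rho_k\sim c^2/\{(n_1+n_2)\sqrt{n_1n_2}\}$.
\end{itemize}
In particular, a common law gives the parametric rate if and only if it is thin. If instead the data are generated from \eqref{model} and $S(P_0)>0$, then $\sqrt{n_1n_2}\,\rho_k$ converges a.s.\ to a positive and finite random limit.
\end{corollary}

The last statement shows that the rate seen in the simulations of \citet{clm} is exact for data from the model. Laws with finite support are also thin, whereas geometric laws are not. The Poisson law is a borderline case, in which the exponent depends on the prior.

\begin{example}\label{ex:poisson}
For two independent samples of size $n$ from the same Poisson law and a Gaussian kernel, $\rho_k=n^{-1}(\log n)^{-e^{-c}+o(1)}$ almost surely.
\end{example}

\section{Degenerate Data}\label{sec:deg}

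In this section, we apply Theorem~\ref{thm:main} to data that \eqref{known} does not cover.

\begin{proposition}\label{prop:deg}
The following hold for all $n_1,n_2\ge1$.
\begin{itemize}
\item[(i)] If $\phi$ is constant on the pooled data and $\int d_k^2(x_1^*,y)\diff P_0(y)>0$, then $\rho_k\asymp1/(K+\log(n_1n_2))$, with constants that depend only on $c,c_0$.
\item[(ii)] If group $i$ consists of $n_i$ copies of $z_i$ and $d_k(z_1,z_2)>0$, then $\rho_k\asymp(1+|\log(n_1/n_2)|)^{-3/2}$, with constants that depend only on $c,c_0,k,z_1,z_2$.
\end{itemize}
\end{proposition}

Part (i) covers the set-wise correlation between $\tilde P_1(A)$ and $\tilde P_2(A)$ when $0<P_0(A)<1$ and $A$ contains all or none of the observations. It agrees with the slow decay that \citet[Section~9]{clm} observe numerically for such very unbalanced sets. Part (ii) shows that, without non-degeneracy, the correlation can stay away from zero while both sample sizes diverge.

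\section{Discussion}

We have determined the order of the posterior kernel correlation of the hDP for every data set. The bound of \citet{clm} is sharp for data generated from the model. In general it must be multiplied by a factor that measures the remaining uncertainty on $\tilde P_0$, and this factor is governed by the ties. We have not optimised the universal constant. Our proofs use the product form of the posterior in Lemma~\ref{lem:post}, and they do not cover mixture models, priors on $c$, or hierarchical Pitman--Yor processes.

\begin{thebibliography}{99}
\bibitem[Camerlenghi et~al.(2019)]{camerlenghi} F.~Camerlenghi, A.~Lijoi, P.~Orbanz, and I.~Pr\"unster. Distribution theory for hierarchical processes. \emph{Ann. Statist.}, 47:67--92, 2019.
\bibitem[Catalano and Del~Sole(2025)]{cds} M.~Catalano and C.~Del~Sole. Hierarchical random measures without tables. \emph{arXiv:2505.02653}, 2025.
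\bibitem[Catalano et~al.(2025)]{clm} M.~Catalano, H.~Lavenant, and F.~Mascari. Measuring partial exchangeability with reproducing kernel Hilbert spaces. \emph{arXiv:2509.20221}, 2025.
\bibitem[Cule and Samworth(2010)]{cule} M.~Cule and R.~Samworth. Theoretical properties of the log-concave maximum likelihood estimator of a multidimensional density. \emph{Electron. J. Stat.}, 4:254--270, 2010.
\bibitem[Das et~al.(2024)]{das} S.~Das, Y.~Niu, Y.~Ni, B.~K. Mallick, and D.~Pati. Blocked Gibbs sampler for hierarchical Dirichlet processes. \emph{arXiv:2304.09945}, 2024.
\bibitem[Grosskinsky et~al.(2011)]{grv} S.~Grosskinsky, F.~Redig, and K.~Vafayi. Condensation in the inclusion process and related models. \emph{J. Stat. Phys.}, 142:952--974, 2011.
\bibitem[Hensley(1980)]{hensley} D.~Hensley. Slicing convex bodies: bounds for slice area in terms of the body's covariance. \emph{Proc. Amer. Math. Soc.}, 79:619--625, 1980.
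\bibitem[Lov\'asz and Vempala(2007)]{lv} L.~Lov\'asz and S.~Vempala. The geometry of logconcave functions and sampling algorithms. \emph{Random Structures Algorithms}, 30:307--358, 2007.
\bibitem[MacKay and Peto(1995)]{mackay} D.~J.~C. MacKay and L.~C.~B. Peto. A hierarchical Dirichlet language model. \emph{Nat. Lang. Eng.}, 1:289--308, 1995.
\bibitem[Nguyen(2016)]{nguyen} X.~Nguyen. Borrowing strength in hierarchical Bayes: posterior concentration of the Dirichlet base measure. \emph{Bernoulli}, 22:1535--1571, 2016.
\bibitem[Pr\'ekopa(1973)]{prekopa} A.~Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)}, 34:335--343, 1973.
\bibitem[Teh et~al.(2006)]{teh} Y.~W. Teh, M.~I. Jordan, M.~J. Beal, and D.~M. Blei. Hierarchical Dirichlet processes. \emph{J. Amer. Statist. Assoc.}, 101:1566--1581, 2006.
\end{thebibliography}

\newpage
\setcounter{section}{0}\renewcommand{\thesection}{SM\arabic{section}}
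\setcounter{equation}{0}\renewcommand{\theequation}{SM\arabic{equation}}
\begin{center}\Large Supplementary Material\end{center}

Section~\ref{sm:lc} estimates the moments of the vector $U$ of Lemma~\ref{lem:post}, and Section~\ref{sm:proofs} proves the statements of the paper. We use three published facts on log-concavity.
\begin{itemize}
\item Marginals of log-concave functions, and linear images of log-concave vectors, are log-concave \citep{prekopa}.
\item A log-concave density with mean zero and identity covariance, called \emph{isotropic}, is bounded above, and is bounded away from zero on the ball of radius $1/9$, by constants depending only on the dimension \citep[Theorem~5.14]{lv}.
\item If log-concave densities converge in distribution to a continuous density, then they converge uniformly \citep[Proposition~2]{cule}.
\end{itemize}

\section{Moments of the Posterior Weights}\label{sm:lc}

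All constants in this section are universal.

\begin{slemma}\label{lem:iso}
There is $\kappa\in(0,1)$ such that every isotropic log-concave density $f$ in dimension one or two satisfies $\kappa\mathbf 1_{\{\|x\|\le\kappa\}}\le f(x)\le\kappa^{-1}e^{-\kappa\|x\|}$.
\end{slemma}

\begin{proof}
Let $f\ge a$ on the ball of radius $1/9$. The convex set $\{f\ge a/e\}$ contains this ball and has volume at most $e/a$, so it lies in an open ball of universal radius $t$ around the origin. By concavity, $\log f(x)\le\log f(0)-\|x\|/t$ for $\|x\|\ge t$. The bound on $\sup f$ completes the proof.
\end{proof}

For $\eta>0$, let $Y_0,\dots,Y_K$ be independent, with densities proportional to $y^{-1}F_h(y)e^{-\eta y}$ on $(0,\infty)$, means $m_h$ and variances $s_h^2$. Whatever $\eta$ is, $U$ has the law of $Y$ given $\sum_hY_h=c$. The variable $Y_0$ is gamma with shape $c_0$ and rate $\eta$, so $g_0(m_0)=\eta$ and $s_0^2|g_0'(m_0)|=1$. For $h\ge1$, $F_h(y)/y$ is a product of factors $y+j$ with $j\ge0$, so $Y_h$ is log-concave.

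\begin{slemma}\label{lem:one}
For $h\ge1$ and $\eta>0$:
\begin{itemize}
\item[(a)] $1/\eta\le s_h\le m_h/\kappa$;
\item[(b)] $s_h^2|g_h'(m_h)|\asymp1$;
\item[(c)] $0\le g_h(m_h)-\eta\lesssim\min(1,\eta)$;
\item[(d)] $s_h^2=(m_h^2/r_h)(1+\mathcal O(r_hm_h^2))$ as $m_h\to0$.
\end{itemize}
\end{slemma}

\begin{proof}
We drop the index $h$.

(a) Expanding the polynomial $F$ shows that $Y$ is a mixture of gamma laws with rate $\eta$ and shapes at least one, so $s\ge1/\eta$. By Lemma~\ref{lem:iso}, $m-\kappa s$ is in the support of $Y$, so it is non-negative.

(b) Write the density as $e^{-\Phi}$. Then $\Phi''(y)=|g'(y)|-y^{-2}$ is a sum of terms $(y+j)^{-2}$. Hence $\Phi''\ge\Phi''(m)/4$ on $(0,2m]$ and $\Phi''\le4\Phi''(m)$ on $[m/2,\infty)$. On $[m,m+\kappa s]\subset[m,2m]$, the density lies between $\kappa/s$ and $1/(\kappa s)$. Therefore
\[
\frac{\kappa^2s^2}{16}\Phi''(m)\le\Phi(m)-2\Phi(m+\kappa s/2)+\Phi(m+\kappa s)\le4\log(1/\kappa).
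\]
Together with (a), this gives the upper bound. For the lower bound, fix a universal $t>0$ with $\kappa^{-1}e^{-\kappa t}\le\kappa/e$. If $ts\ge m/2$, then $s^2|g'(m)|\ge s^2/m^2\gtrsim1$. Otherwise, Lemma~\ref{lem:iso} gives
\[
2\le\Phi(m-ts)-2\Phi(m)+\Phi(m+ts)\le4t^2s^2\Phi''(m).
\]

(c) Integrating the derivative of $y^pF(y)e^{-\eta y}$, and using $F(0)=0$, we obtain
\begin{equation}\label{stein}
\E\bigl[Y^{p+1}(g(Y)-\eta)\bigr]=-p\,\E Y^p\qquad(p=0,1).
\end{equation}
In particular, $\eta m=\E[Yg(Y)]\ge1$. Since $yg(y)=\sum_{i,j}\{1-j/(y+j)\}$,
\[
m(g(m)-\eta)=\sum_i\sum_{j\ge1}j\Bigl(\E\frac1{Y+j}-\frac1{m+j}\Bigr)=\sum_i\sum_{j\ge1}\E\frac{j(Y-m)^2}{(m+j)^2(Y+j)},
\]
where $j<n_{i,h}$. This lies between $0$ and $s^2\sum_i\sum_{j\ge1}(m+j)^{-2}$. The double sum is at most $|g'(m)|$, and also at most $2r\le2m^2|g'(m)|$. By (b), $g(m)-\eta\lesssim\min(1/m,m)\le\min(\eta,1)$.

(d) We have $g(y)-\eta=r/y-a-\epsilon(y)$, where $a$ is constant and $0\le\epsilon(y)\le2ry$. By (a) and Lemma~\ref{lem:iso}, $\E Y^2\lesssim m^2$ and $\E Y^3\lesssim m^3$. Thus \eqref{stein} gives $am=r(1+\mathcal O(m^2))$ and $a\E Y^2=(r+1)m(1+\mathcal O(m^2))$. Dividing one by the other proves the claim.
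\end{proof}

For $h\ge1$, the mixture representation gives $1/\eta\le m_h\le\sum_in_{i,h}/\eta$, and $m_0=c_0/\eta$. By continuity, we can choose $\eta$ so that $\sum_{h=0}^Km_h=c$. We keep this value for the rest of the section.

\begin{slemma}\label{lem:tilt}
For all $h\ge0$, we have $m_h\asymp u_h$, $s_h^2\asymp v_h$ and $|g_h(m_h)-g_h(u_h)|\lesssim1$.
\end{slemma}

\begin{proof}
By Lemma~\ref{lem:one}(c), all the $g_h(m_h)$ lie in $I=[\eta,\eta+C\min(1,\eta)]$. Since $\sum m_h=\sum u_h$, some $m_h$ is at least $u_h$ and some is at most $u_h$. Hence $\lambda\in I$, which proves the last claim. Next,
\begin{equation}\label{slope}
u|g_h'(u)|\ge\tfrac12\min(1,g_h(u))\qquad(u>0).
\end{equation}
This is clear for $h=0$. For $h\ge1$,
\[
u|g_h'(u)|\ge\sum_{i,j}\frac u{(u+j)(u+j+1)}=\sum_i\frac{n_{i,h}}{u+n_{i,h}}.
\]
The right side is at least $1/2$ if some $n_{i,h}\ge u$, and at least $\sum_in_{i,h}/(2u)\ge g_h(u)/2$ otherwise. Integrating \eqref{slope} with respect to $\log u$ between $m_h$ and $u_h$, where $g_h\ge\eta$, gives $|\log(m_h/u_h)|\le2C$. Multiplying $u$ by $t\ge1$ changes $|g_h'(u)|$ by a factor at most $t^2$. So Lemma~\ref{lem:one}(b) gives $s_h^2\asymp v_h$.
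\end{proof}

\begin{slemma}\label{lem:cond}
For all real $a_0,\dots,a_K$,
\[
\var\Bigl(\sum_{h=0}^Ka_hU_h\Bigr)\asymp\min_{t\in\mathbb R}\sum_{h=0}^Ks_h^2(a_h-t)^2.
\]
Moreover, $\E U_h\asymp m_h$ for all $h\ge0$, and $\E U_0^2\asymp\E Y_0^2$.
\end{slemma}

\begin{proof}
Multiply all variables by $\eta$. Then $m_0=s_0^2=c_0$, and $s_h\ge1$ for $h\ge1$.

\emph{Step 1: reduction to the plane.} With sums over $h\ge1$, let
\[
\tau^2=\sum s_h^2\ge1,\qquad b=\tau^{-2}\sum s_h^2a_h,\qquad\sigma^2=\sum s_h^2(a_h-b)^2,
\]
\[
T=\tau^{-1}\sum(Y_h-m_h),\qquad R=\sigma^{-1}\sum(a_h-b)(Y_h-m_h).
\]
If $\sigma=0$, let $R$ be an independent standard normal variable. The pair $(R,T)$ has an isotropic log-concave density $f$. Let $\gamma$ be the density of $Y_0-c_0$, and put $D=-\tau T$. Let $\PP^*$ be the law obtained by reweighting with $\gamma(D)$. Under $\PP^*$, the vector $(c_0+D,Y_1,\dots,Y_K)$ is distributed as $U$, and we denote it by $U$. Then
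\begin{equation}\label{decomp}
\sum_{h=0}^Ka_h(U_h-m_h)=\sigma R+(a_0-b)D,
\end{equation}
and $(R,D)$ has density $f(x,-z/\tau)\gamma(z)/\mathcal N$ for a normalising constant $\mathcal N$. With $\zeta=\min(\tau,\sqrt{c_0})$,
\begin{equation}\label{target}
\min_t\sum_{h=0}^Ks_h^2(a_h-t)^2=\sigma^2+\frac{c_0\tau^2}{c_0+\tau^2}(a_0-b)^2\asymp\sigma^2+\zeta^2(a_0-b)^2.
\end{equation}
For $J=[-\kappa\tau/2,\kappa\tau/2]$, Lemma~\ref{lem:iso} gives
\begin{equation}\label{env}
\kappa\mathbf 1_{\{|x|\le\kappa/2\}}\mathbf 1_J(z)\le f(x,-z/\tau)\le\kappa^{-1}e^{-\kappa|x|/2}e^{-\kappa|z|/(2\tau)}.
\end{equation}

\emph{Step 2: the gamma factor.} This factor needs separate treatment, as it is not log-concave when $c_0<1$. With $p=\zeta/\sqrt{c_0}$, we claim that
\begin{equation}\label{gam}
\int z^je^{-\kappa|z|/(2\tau)}\gamma\diff z\lesssim p\zeta^j\ \ (j=0,2),\qquad\int_J\gamma\diff z\gtrsim p,\qquad\inf_t\int_J(z-t)^2\gamma\diff z\gtrsim p\zeta^2.
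\end{equation}
If $\tau\ge\sqrt{c_0}$, the upper bounds follow by dropping the exponential. Otherwise $c_0>1$, and they follow from $\gamma\lesssim c_0^{-1/2}$.

For the lower bounds, suppose first that $c_0\ge1$. By Lemma~\ref{lem:iso}, $\gamma\ge\kappa/\sqrt{c_0}$ on $[-\kappa\zeta/2,\kappa\zeta/2]\subset J$, which suffices. If $c_0<1$, then $p=1$ and $\zeta^2=c_0$. Since $\Gamma(c_0)\le1/c_0$, we have $\gamma\ge c_0/(2e^2)$ on $[0,\kappa/2]\subset J$. This proves the last bound. Together with Chebyshev's inequality, it also gives $\int_J\gamma\ge\max\{\kappa c_0/(4e^2),\,1-4c_0/\kappa^2\}\gtrsim1$.

\emph{Step 3: the variance.} By \eqref{env} and \eqref{gam}, $\mathcal N\asymp p$, $\E^*R^2\lesssim1$ and $\E^*D^2\lesssim\zeta^2$. This gives the upper bound. For any constant $t$,
\[
\E^*\bigl(\sigma R+(a_0-b)D-t\bigr)^2\gtrsim\frac1p\int_J\int_{-\kappa/2}^{\kappa/2}\bigl(\sigma x+(a_0-b)z-t\bigr)^2\diff x\,\gamma(z)\diff z.
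\]
The term linear in $x$ integrates to zero. By \eqref{gam}, the right side is $\gtrsim\sigma^2+\zeta^2(a_0-b)^2$, which is the lower bound.

\emph{Step 4: the means.} For $h\ge1$, let $a$ be the $h$-th coordinate vector. Then $U_h=m_h+\sigma R-bD$ and $\sigma^2+b^2\tau^2=s_h^2$. Thus $\E^*|U_h-m_h|\lesssim s_h\lesssim m_h$. The event $\{|R|\le\kappa/2,\ D\in J\}$ has $\PP^*$-probability $\gtrsim1$. On it, $|U_h-m_h|\le\kappa s_h/\sqrt2\le m_h/\sqrt2$. Hence $\E^*U_h\asymp m_h$.

It remains to treat $U_0=c_0+D$. If $c_0\ge1$, then $\E^*D^2\lesssim c_0$. Also, the event $\{|D|\le\kappa\zeta/2\}$ has probability $\gtrsim1$ and implies $U_0\ge c_0/2$. So $\E^*U_0\asymp c_0$ and $\E^*U_0^2\asymp c_0^2$. If $c_0<1$, the density of $D$ is $\lesssim\gamma$ everywhere and $\gtrsim c_0$ on $[0,\kappa/2]$, so both moments are $\asymp c_0$. In both cases they are comparable to $\E Y_0=c_0$ and $\E Y_0^2=c_0(c_0+1)$.
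\end{proof}

\section{Proofs of the Statements}\label{sm:proofs}

\subsection*{Proof of Lemma~\ref{lem:post}}

The posterior of \citet{camerlenghi}, recalled in Section~SM3 of \citet{clm}, is as follows. Let $\ell_{i,h}$ be the table counts, $\ell_h=\sum_i\ell_{i,h}$ and $\ell=\sum_h\ell_h$. Their law is proportional to
\[
\frac{c^\ell}{(c_0)_\ell}\prod_{h=1}^K(\ell_h-1)!\prod_{i=1}^d|\mathfrak s(n_{i,h},\ell_{i,h})|,
\]
where $|\mathfrak s|$ denotes the unsigned Stirling numbers of the first kind. Given the counts, $\tilde P_0$ is a Dirichlet process with parameter measure $c_0P_0+\sum_h\ell_h\delta_{x_h^*}$. Given also $\tilde P_0$, the $\tilde P_i$ are independent and $\DP(c+n_i,P_i^*)$, with $P_i^*=(c\tilde P_0+n_i\hat P_i)/(c+n_i)$.

Given the counts, the stated representation of $c\tilde P_0$ holds with $U/c\sim\mathrm{Dir}(c_0,\ell_1,\dots,\ell_K)$. The product of this density and the law of the counts is proportional to
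$u_0^{c_0-1}\prod_{h\ge1}u_h^{-1}\prod_i|\mathfrak s(n_{i,h},\ell_{i,h})|u_h^{\ell_{i,h}}$.
Summing with $\sum_l|\mathfrak s(n,l)|u^l=(u)_n$ gives the density of $U$.

A $\DP(a,P)$ has kernel variance $S(P)/(a+1)$ \citep[Corollary~12]{clm}. Conditioning on $U$ then gives \eqref{V}. Conditioning on $\tilde P_0$ gives the posterior covariance $V/\{(c+n_1)(c+n_2)\}$. Finally, $\E S(P_i^*)=S(\E P_i^*)-\var_k(P_i^*)$, so
\[
\var_k(\tilde P_i)=\frac{\E S(P_i^*)}{c+n_i+1}+\var_k(P_i^*)=\frac{S(\bar\nu+n_i\hat P_i)+V}{(c+n_i)(c+n_i+1)}.
\]
This proves \eqref{exact}. \qed

\subsection*{Proof of Theorem~\ref{thm:main}}

Apply Lemma~\ref{lem:cond} to each coordinate of $(\phi_h)_{h=0}^K$ in an orthonormal basis of their span, and add the results. We have $\E Y_0^2=(c_0+1)s_0^2$. By \eqref{V} and Lemma~\ref{lem:tilt},
\[
V\asymp\min_{f\in\HH_k}\sum_{h=0}^Kv_h\|\phi_h-f\|^2+v_0S(P_0)=S(\omega).
\]
The same lemmas give $\E U_h\asymp u_h$, that is, $\bar\nu\asymp\nu$. By monotonicity and homogeneity, $S(\bar\nu+n_i\hat P_i)\asymp S(\nu+n_i\hat P_i)$. The measures $\omega$ and $\nu+n_i\hat P_i$ have the same null sets, so their dispersions vanish together. Hence the posterior variances are positive exactly when $S(\omega)>0$. The conclusion follows from \eqref{exact}, because $1\le(c+n_i+1)/(c+n_i)\le2$. \qed

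\subsection*{Proof of Corollary~\ref{cor:simple}}

Comparing sums with integrals gives
\begin{equation}\label{gapprox}
|g_h(u)-r_h/u-L_h|\le C_1:=d\,(1+\log(1+c))\qquad(0<u\le c,\ h\ge0).
\end{equation}
Thus $|\lambda-\theta-r_h(1/u_h-1/w_h)|\le C_1$. As $\sum u_h=\sum w_h$, the differences $1/u_h-1/w_h$ cannot all be positive or all be negative. Hence $|\lambda-\theta|\le C_1$, and
\begin{equation}\label{uw}
\Bigl|\frac1{u_h}-\frac1{w_h}\Bigr|\le\frac{2C_1}{r_h},\qquad r_h\le\frac{u_h^2}{v_h}\le r_h(1+2u_h^2),
\end{equation}
where the second pair of inequalities comes from the formula for $g_h'$. Since $u_h,w_h\le c$, we get $u_h\asymp w_h$ and $v_h\asymp w_h^2/r_h$, which proves the first claim.

For non-degenerate data, both factors under the square roots in $\hat\rho_k$ are $\asymp n_i$. We have $S(\omega^\circ)\lesssim\sum_hw_h^2\le c\max_hw_h$. Finally, $\omega^\circ\ge\theta^{-2}\sum_{h\ge1}\delta_{x_h^*}\ge\theta^{-2}\hat P_1$, and $\theta\lesssim K+\log(n_1n_2)$ by \eqref{theta}. \qed

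\subsection*{Proof of Theorem~\ref{thm:diffuse}}

\emph{Step 1: the tilted moments.} Since $\sum w_h^2\le c^2$ and $w_0\le c_0w_1$, the assumption gives $\max_{h\ge0}w_h\to0$. Hence $u_h$ and $m_h$ tend to zero uniformly. We have $|g_h(m_h)-g_h(u_h)|\ge r_h|1/m_h-1/u_h|$, so Lemma~\ref{lem:tilt} gives $m_h\sim u_h$. By Lemma~\ref{lem:one}(d) and \eqref{uw},
\[
m_h\sim u_h\sim w_h,\qquad s_h^2\sim v_h\sim w_h^2/r_h,
\]
uniformly in $h\ge0$. We now use the notation and scaling of the proof of Lemma~\ref{lem:cond}, for an arbitrary sequence of vectors $a$. Then $\varepsilon:=\max_{h\ge1}s_h/\tau\to0$. As $s_h\ge1$, also $\tau\to\infty$.

\emph{Step 2: asymptotic independence.} Before reweighting, $R=\sum\alpha_h\xi_h$ and $T=\sum\alpha_h'\xi_h$. Here the $\xi_h$ are independent, standardised and log-concave, the vectors $\alpha,\alpha'$ are orthonormal, and $|\alpha_h'|\le\varepsilon$. The set $I=\{h:|\alpha_h|>\sqrt\varepsilon\}$ has at most $1/\varepsilon$ elements. Hence $\sum_I\alpha_h'^2\le\varepsilon$ and $|\sum_{I^c}\alpha_h\alpha_h'|=|\sum_I\alpha_h\alpha_h'|\le\sqrt\varepsilon$.

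The third moments of the $\xi_h$ are bounded, by Lemma~\ref{lem:iso}. By Lyapunov's theorem, the parts of $R$ and $T$ indexed by $I^c$ are asymptotically jointly Gaussian and uncorrelated. They are independent of the part of $R$ indexed by $I$, while the corresponding part of $T$ is negligible. So every subsequence has a further one along which $(R,T)$ converges in law to an independent pair whose second component has the standard normal density $\varphi$. By Lemma~\ref{lem:iso}, all moments converge too.

\emph{Step 3: conditioning.} Consider the functions $t\mapsto\int f(x,t)\diff x$ and $t\mapsto\int x_\pm^jf(x,t)\diff x$ for $j=1,2$. They are log-concave, and along such a subsequence they converge weakly, as finite measures, to positive multiples of $\varphi$. Therefore they converge uniformly. It follows that $\int x^jf(x,t)\diff x$ converges uniformly to $\varphi(t)$, $0$ and $\varphi(t)$ for $j=0,1,2$ respectively.

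The density $\gamma$ is fixed and $\tau\to\infty$. By dominated convergence, the mean of $(R,D)$ under $\PP^*$ tends to zero and its covariance matrix tends to $\mathrm{diag}(1,c_0)$. The sequence of vectors $a$ was arbitrary. By \eqref{decomp} and \eqref{target}, all the relations in Lemma~\ref{lem:cond} therefore hold with $\sim$ in place of $\asymp$, uniformly in $a$ and $h$. Repeating the proof of Theorem~\ref{thm:main} gives $V\sim S(\omega)$, $\bar\nu\sim\nu$ and $\rho_k\sim\hat\rho_k$.

\emph{Step 4: many distinct values.} If $K/\log(n_1n_2)\to\infty$, then \eqref{theta} gives $\theta\sim M/c$ and $L^*/\theta\to0$. So $w_h\sim cr_h/M$ uniformly, the assumption of the theorem holds, and $\omega\sim(c^2/M)P^*$. For non-degenerate data, $S(\omega)+S(\nu+n_i\hat P_i)\sim n_iS(\hat P_i)$, and \eqref{many} follows. \qed

\subsection*{Proof of Theorem~\ref{thm:limit}}

By \eqref{exact}, $\sqrt{n_1n_2S(\hat P_1)S(\hat P_2)}\,\rho_k\sim V$, so it is enough to find the limit of $V$. Put $G_h=\log N-L_h$ for $h\ge0$. These numbers are eventually positive. We identify each $x\in A$ with its index, so that $G_x\to\log(1/\pi(x))$. Fix $x_0\in A$, and let $A'\ni x_0$ be a finite subset of $A$. By \eqref{H} and the definition of $\beta$, as $A'\uparrow A$,
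\begin{equation}\label{tail}
\liminf_n\min_{h\notin A'}G_h\to\infty,\qquad\lim_n\sum_{h\notin A'}\frac{r_h}{G_h}\downarrow\beta.
\end{equation}

\emph{Case $\beta\ge c$.} Suppose that $\theta-L^*\le C$ along a subsequence. Since $L^*\le\log N$ eventually, we have $w_h\ge r_h/(G_h+C)$. Summing over $h$ and using \eqref{tail}, we obtain
\[
c\ge\frac{r(x_0)}{\log(1/\pi(x_0))+C}+\beta>c,
\]
a contradiction. Hence $\theta-L^*\to\infty$ and $\max_hw_h\to0$. By Corollary~\ref{cor:simple}, $V\asymp S(\omega^\circ)\to0$.

\emph{Case $\beta<c$.} Now let the $Y_h$ be independent, with densities proportional to $y^{-1}F_h(y)N^{-y}$ on $(0,c]$. Again $U$ has the law of $Y$ given $\sum Y_h=c$. Integrating \eqref{gapprox} shows that these densities are proportional to $y^{r_h-1}e^{-G_hy+\mathcal O(y)}$. So, uniformly as $G_h\to\infty$,
\begin{equation}\label{small}
\E Y_h\sim r_h/G_h,\qquad\E Y_h^2\lesssim G_h^{-2}.
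\end{equation}
In the same way, $\E Z_x\lesssim1/\log(1/\pi(x))$, and therefore $\sum_x\E Z_x<\infty$. We have $(y)_n\sim\Gamma(n)n^y/\Gamma(y)$ uniformly on $(0,c]$. Thus, for $x\in A$, the density $q_{x,n}$ of $Y_x$ converges uniformly to the bounded density $q_x$. Using quantile functions, couple the variables so that $Y_x\to Z_x$ in $L^2$ for every $x\in A$.

By \eqref{tail} and \eqref{small}, if we let $n\to\infty$ and then $A'\uparrow A$, the sum $\sum_{h\notin A'}Y_h$ has mean tending to $\beta$ and variance tending to zero. Consequently, in $L^2$,
\begin{align*}
\Sigma_n:=\sum_{h\ne x_0}Y_h&\longrightarrow\Sigma:=\beta+\sum_{x\in A\setminus\{x_0\}}Z_x,\\
\Xi_n:=\sum_{h\ne x_0}(Y_h-\E Y_h)(\phi_h-\phi(x_0))&\longrightarrow\Xi:=\sum_{x\in A\setminus\{x_0\}}(Z_x-\E Z_x)(\phi(x)-\phi(x_0)).
\end{align*}
The first term in \eqref{V} is the variance of $\Xi_n$ after reweighting by $q_{x_0,n}(c-\Sigma_n)$. These weights are uniformly bounded. They converge in probability to $q_{x_0}(c-\Sigma)$, because $q_{x_0}$ is continuous on $(-\infty,c]\setminus\{0\}$ and $\PP(\Sigma=c)=0$. The limit weight has positive mean. Indeed, the $Z_x$ are independent, have summable means and have zero in their support, so $\PP(\Sigma<c)>0$.

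Hence the first term in \eqref{V} converges to the variance of $\Xi$ after reweighting by $q_{x_0}(c-\Sigma)$, which is $W(c-\beta)$. The second term vanishes, since $\E U_0^2\lesssim\E Y_0^2\to0$.

If $\phi$ is constant on $A$, then $\Xi=0$. Otherwise, take $x_1\in A$ with $\phi(x_1)\ne\phi(x_0)$. Under the reweighted law, $Z_{x_1}$ has a density given $(Z_x)_{x\ne x_0,x_1}$. So $\Xi$ is not constant, and $W(c-\beta)>0$. \qed

\subsection*{Proof of Corollary~\ref{cor:iid}}

By the law of large numbers, $S(\hat P_i)\to S(P_i)$, so the data are non-degenerate.

(i) Take $N=n_1n_2$. We show that $\beta=0$. For each $x$, the frequencies $\hat P_i\{x\}$ form a reversed martingale in $n_i$. By Doob's inequality, their supremum exceeds $\sqrt{P_i\{x\}}$ with probability at most $\sqrt{P_i\{x\}}$. These bounds are summable for a thin law. Hence, a.s., for all but finitely many atoms $x$,
\begin{equation}\label{doob}
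\sup_{n_i}\hat P_i\{x\}\le\sqrt{P_i\{x\}}.
\end{equation}
Let $\psi(t)=1/\log(1/t)$, with $\psi(0)=0$. If group $i$ contains $x_h^*$, then $G_h\ge\log(1/\hat P_i\{x_h^*\})$. So, outside a finite set of atoms, $r_h/G_h\le2\sum_i\psi(P_i\{x_h^*\})$, which is summable. The term of a common atom converges to the corresponding term of $B$. The term of any other atom tends to zero, because $G_h\ge\log\min(n_1,n_2)$. By dominated convergence $B_n\to B<\infty$, and Theorem~\ref{thm:limit} applies. If $P_1=P_2$, then $S(P_1)>0$ forces $\phi$ to be non-constant on $A$, so the limit is positive.

(ii) If the common law $P$ is not discrete, then $K\asymp n_1+n_2$ and \eqref{many} applies. If $P$ is atomless, we also have $M\sim n_1+n_2$ and $S(P^*)\to S(P)$. If $P$ is discrete and not thin, then $B=\infty$. Theorem~\ref{thm:limit} gives $\sqrt{n_1n_2}\,\rho_k\to0$, and its proof gives $\theta-L^*\to\infty$. For each fixed atom $x$, the gap $L^*-L_x$ is bounded, so $w_x/\max_{h\ge1}w_h\to1$. As there are infinitely many atoms, the assumption of Theorem~\ref{thm:diffuse} holds.

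Finally, consider data from the model. Write $\tilde P_0=\sum_lb_l\delta_{z_l}$ in stick-breaking form. The means $\E b_l$ decay geometrically, so $\sum_l\sqrt{b_l}<\infty$ a.s. Given $\tilde P_0$, we have $\tilde P_i\{z_l\}=\Gamma_l/\sum_m\Gamma_m$, where the $\Gamma_l$ are independent gamma variables with shape $cb_l$ and rate one. A gamma variable with shape $a\le1$ exceeds $t\le1$ with probability at most $2a(1+\log(1/t))$. Hence
\[
\PP\bigl(\Gamma_l>\exp(-b_l^{-1/2})\bigm|\tilde P_0\bigr)\le4c\sqrt{b_l}
\]
for large $l$. By the Borel--Cantelli lemma, $\psi(\tilde P_i\{z_l\})\lesssim\sqrt{b_l}$ eventually, so $\tilde P_1$ and $\tilde P_2$ are a.s.\ thin. Their common atoms are the $z_l$, which are i.i.d.\ from $P_0$. Since $S(P_0)>0$, the map $\phi$ is a.s.\ non-constant on them. Applying (i) conditionally on $(\tilde P_1,\tilde P_2)$ gives a positive limit. \qed

\subsection*{Proof of Example~\ref{ex:poisson}}

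Let $I_x=\log(1/P\{x\})\sim x\log x$, $H=\log n/(\log\log n)^2$ and $t=\theta/2-\log n$. The law $P$ is not thin, so $t\to\infty$ by the previous proof. Chernoff bounds and the Borel--Cantelli lemma show that, a.s.\ for large $n$, no observation exceeds $\log n$, and the counts of every $x\le H$ are within a factor two of $nP\{x\}$. Thus $w_x\sim1/(t+I_x)$ uniformly for $x\le H$.

Since $\sum_x\sqrt{P\{x\}}<\infty$, \eqref{doob} holds. So the observed values in $(H,\log n]$ have $w_x\le4/I_x$, and their total weight tends to zero. So does $w_0$. Therefore $\sum_{x\le H}1/(t+I_x)\to c$.

The terms with $x\le t$ contribute $o(1)$, as one sees by splitting them at $t/\log t$. For $x>t$, we have $t+I_x\sim x\log x$ uniformly. Hence $\log\log H-\log\log t\to c$, that is, $t=(\log n)^{e^{-c}+o(1)}$.

Now $S(\omega^\circ)\lesssim\max_hw_h\lesssim1/t$. Conversely, the integers $x\le t/\log t$ have $w_x\asymp1/t$ and are uniformly separated for $d_k$. Thus $S(\omega^\circ)\gtrsim1/(t\log t)$, and Corollary~\ref{cor:simple} concludes the proof. \qed

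\subsection*{Proof of Proposition~\ref{prop:deg}}

(i) Let $\Delta=\int d_k^2(x_1^*,y)\diff P_0(y)=S(P_0)+\|\phi_0-\phi_1\|^2$. If $\xi$ is supported on the data and has mass $b\gtrsim a$, then
\[
S(aP_0+\xi)=aS(P_0)+\frac{ab}{a+b}\|\phi_0-\phi_1\|^2\asymp a\Delta.
\]
Since $w_1\ge w_0/c_0$, this gives $S(\omega^\circ)\asymp w_0^2\Delta$ and $S(\nu^\circ+n_i\hat P_i)\asymp w_0\Delta$. By Corollary~\ref{cor:simple}, $\rho_k\asymp w_0=c_0/\theta$. Finally, $\log(n_i/K)\le L^*\le\log(n_1n_2)$, so \eqref{theta} gives $\theta\asymp K+\log(n_1n_2)$.

(ii) Assume $n_1\ge n_2$. Then $1/c\le\theta-\log n_1\le(2+c_0)/c$. Hence $w_1\asymp1$, $w_2\asymp1/(1+\log(n_1/n_2))$ and $w_0\le c_0w_2$. We bound each dispersion from above by choosing $f=\phi(z_1)$ or $f=\phi(z_2)$, and from below by discarding $P_0$. This gives
\[
S(\omega^\circ)\asymp w_2^2,\qquad S(\nu^\circ+n_1\delta_{z_1})\asymp w_2,\qquad S(\nu^\circ+n_2\delta_{z_2})\asymp1.
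\]
By Corollary~\ref{cor:simple}, $\rho_k\asymp w_2^{3/2}$. \qed

\end{document}
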